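\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dxi}{\,{\rm d}\xi}
\newcommand{\csn}{\operatorname{csn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Quasinormability of spaces of smooth vectors]{Quasinormability of spaces of smooth vectors without approximate identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E^\infty$ be the space of smooth vectors of a locally equicontinuous $C_0$-group $(T_x)_{x \in \R^d}$ on a locally convex Hausdorff space $E$ with the convex compactness property. Debrouwere proved that quasinormability passes from $E$ to $E^\infty$. We give a short proof of this theorem. One averaging formula exhibits $E^\infty$ as a complemented subspace of the space of smooth periodic $E$-valued functions, where it suffices to truncate Fourier series. The same argument covers the invariant $(\Omega)$. As a supplement, we show that the translation-invariant Fr\'echet spaces of type $\mathcal{D}_E$ are never Montel.
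\end{abstract}

\maketitle

\section{Introduction}
Quasinormability, a notion due to Grothendieck \cite{Grothendieck}, is shared by Banach spaces and Schwartz spaces and is a standard hypothesis in results on the lifting of bounded sets \cite{M-V}. Debrouwere \cite[Thm.\ 4.1]{Debrouwere} showed that the space $E^\infty$ of smooth vectors of a locally equicontinuous $C_0$-group $(T_x)_{x \in \R^d}$ on $E$ is quasinormable whenever $E$ is quasinormable and has the convex compactness property. Debrouwere, Huttener and Vindas \cite{D-H-V} later treated Lie group representations on sequentially complete spaces, as well as ultradifferentiable vectors. Both proofs regularize vectors by an approximate identity $(\varphi_r)_{r>0}$, following G\aa rding \cite{Garding}. In \cite{Debrouwere}, this requires two differentiation formulas for the regularized vector, a bound for its growth as $r \to 0^+$, a Lipschitz estimate for orbits and, derived from the latter, a uniform rate of convergence.

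The main purpose of this article is to prove Debrouwere's theorem, under its original hypotheses, without these tools. We replace the approximate identity by the exact identity
$$
e = \int_{\R^d} \varphi(x) T_{-x} \big( \varphi(x) T_x e \big) \dx,
$$
where $\varphi$ is one fixed test function with $\int \varphi^2 = 1$. It shows that $E^\infty$ is isomorphic to a complemented subspace of $C^\infty(\T^d;E)$, a space that does not depend on the group. In terms of Fourier coefficients, the seminorms of that space are weighted suprema, so its quasinormability can be checked one coefficient at a time. The proof relies only on weak integrals and on the Fourier expansion of smooth scalar functions. It also gives the corresponding theorem for $(\Omega)$ \cite[Thm.\ 4.2]{Debrouwere}.

Both ingredients have a history. Realizing a smooth representation as a direct summand of a space of vector-valued test functions is a familiar device in the homological theory of group representations; see Blanc \cite{Blanc} and Meyer \cite{Meyer}. For complete $E$, the quasinormability of $C^\infty(\T^d;E) \cong s \widehat{\otimes}_\pi E$ also follows from Grothendieck's results on projective tensor products \cite{Grothendieck-2} (see \cite{Peris} for more on this topic). Our contribution is the observation that the theorem reduces to these two facts, each of which we prove directly.

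Section \ref{sect-prelim} contains the definitions, Section \ref{sect-av} the reduction to periodic functions and Section \ref{sect-quasi} the proof of the theorem. Section \ref{sect-TIB}, which is not needed for that proof, concerns the spaces $\mathcal{D}_E$ of Dimovski, Pilipovi\'c and Vindas \cite{D-Pi-V}. They asked whether such a space can be Montel, and \cite[Thm.\ 5.9]{Debrouwere} rules this out for solid $E$. We rule it out for all $E$ by a brief spectral argument.

\section{Preliminaries}\label{sect-prelim}
Throughout, $E$ is a real or complex locally convex Hausdorff space (lcHs), $\csn(E)$ is the set of its continuous seminorms and $\N = \{0,1,2,\ldots\}$. For $p \in \csn(E)$ we put $U_p = \{ e \in E \mid p(e) \leq 1\}$. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
p(e) = \sup_{e' \in U_p^\circ} |\langle e', e \rangle|, \qquad e \in E.
\end{equation}
An $E$-valued function is smooth if all its iterated partial derivatives exist and are continuous. We write $C^\infty(\T^d;E)$ for the space of smooth $\Z^d$-periodic functions $f: \R^d \to E$, with the seminorms
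$$
\|f\|_{p,n} := \max_{|\alpha| \leq n} \sup_{x \in \R^d} p(\partial^\alpha f(x)), \qquad p \in \csn(E),\ n \in \N.
$$

A $C_0$-group on $E$ is a family $(T_x)_{x \in \R^d}$ of continuous linear operators with $T_0 = \operatorname{id}$ and $T_{x+y} = T_xT_y$ whose orbits $\gamma_e : x \mapsto T_xe$ are all continuous. It is locally equicontinuous if, for every compact $K \subset \R^d$ and $p \in \csn(E)$, some $q \in \csn(E)$ satisfies
\begin{equation}\label{equi}
p(T_xe) \leq q(e), \qquad x \in K,\ e \in E.
\end{equation}
In that case $(x,e) \mapsto T_xe$ is jointly continuous. The space $E^\infty$ consists of the vectors with smooth orbit and carries the seminorms
$$
p_n(e) := \max_{|\alpha| \leq n} p(e^{(\alpha)}), \qquad p \in \csn(E),\ n \in \N,
$$
where $e^{(\alpha)} := \partial^\alpha \gamma_e(0)$. Differentiating $\gamma_e(x+y) = T_x \gamma_e(y)$ at $y = 0$ gives $\partial^\alpha \gamma_e(x) = T_x e^{(\alpha)}$.

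\section{Averaging with respect to a $C_0$-group}\label{sect-av}
The space $E$ has the convex compactness property $(cc)$ if its compact sets have compact closed absolutely convex hulls. Every compactly supported continuous function $g : \R^d \to E$ then has a weak integral in $E$ \cite[Thm.\ 3.27]{Rudin}. This integral commutes with continuous linear maps, and $p(\int g) \leq \int p \circ g$ by \eqref{HB}.

In this section, $E$ has $(cc)$ and $(T_x)_{x \in \R^d}$ is a locally equicontinuous $C_0$-group on $E$. For $g$ as above we define
$$
Ig := \int_{\R^d} T_{-x} g(x) \dx \in E.
$$

\begin{lemma}\label{average}
If $g : \R^d \to E$ is smooth and compactly supported, then $Ig \in E^\infty$ and $(Ig)^{(\alpha)} = I(\partial^\alpha g)$ for all $\alpha \in \N^d$.
\end{lemma}
\begin{proof}
A change of variables gives
$$
\gamma_{Ig}(y) = \int_{\R^d} T_{y-x} g(x) \dx = \int_{\R^d} T_{-x} g(x+y) \dx.
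$$
Since $\partial_j g$ is uniformly continuous, the difference quotients of $g$ in the $j$th variable converge to it uniformly, with supports in a fixed compact set. By \eqref{equi}, we may therefore differentiate the last integral under the integral sign, which yields $\partial_j \gamma_{Ig} = \gamma_{I(\partial_j g)}$. As orbits are continuous, the lemma follows by iteration.
\end{proof}

\begin{proposition}\label{retract}
There are continuous linear maps
$$
J : E^\infty \to C^\infty(\T^d;E), \qquad R : C^\infty(\T^d;E) \to E^\infty
$$
such that $RJ = \operatorname{id}$.
\end{proposition}
\begin{proof}
Fix a real smooth function $\varphi$ with compact support in $(0,1)^d$ and $\int \varphi^2 = 1$. Let $Je$ be the periodic function that equals $\varphi \gamma_e$ on $[0,1]^d$, and let $Rf := I(\varphi f)$. Then
$$
RJe = \int_{\R^d} \varphi(x)^2 \, T_{-x}T_x e \dx = e.
$$
Given $p \in \csn(E)$, take $q$ as in \eqref{equi} for $K = [-1,1]^d$. The Leibniz rule and Lemma \ref{average} give
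$$
\|Je\|_{p,n} \leq C_n q_n(e), \qquad p_n(Rf) \leq C_n \|f\|_{q,n},
$$
with $C_n = 2^n \max_{|\alpha| \leq n} \|\partial^\alpha \varphi\|_{L^\infty}$.
\end{proof}

\section{Quasinormability of $C^\infty(\T^d;E)$ and $E^\infty$}\label{sect-quasi}
A lcHs is quasinormable if each $0$-neighbourhood $U$ admits a $0$-neighbourhood $V$ such that, for every $\varepsilon > 0$, there is a bounded set $B$ with $V \subset \varepsilon U + B$.

Let $E$ have $(cc)$. To treat real and complex scalars together, we write the trigonometric orthonormal basis of $L^2([0,1]^d)$ in Hartley's form
$$
w_k(x) := \cos (2\pi k \cdot x) + \sin (2 \pi k \cdot x), \qquad k \in \Z^d,
$$
so that $\partial_j w_k = 2\pi k_j w_{-k}$. Put $\langle k \rangle := \max\{1, |k_1|, \ldots, |k_d|\}$ and, for $f \in C^\infty(\T^d;E)$,
$$
\widehat{f}(k) := \int_{[0,1]^d} w_k(x) f(x) \dx, \qquad |f|_{p,n} := \sup_{k \in \Z^d} \langle k \rangle^n p(\widehat{f}(k)).
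$$
We have the usual inequalities
$$
|f|_{p,n} \leq \|f\|_{p,n} \leq C_{n,d} |f|_{p,n+d+1}.
$$
For scalar $f$, the first is integration by parts, and the second follows by differentiating the Fourier series termwise, since $\sum_k \langle k \rangle^{-d-1} < \infty$. For general $f$, apply the scalar case to $e' \circ f$ and use \eqref{HB}. Hence the sets $\{ f \mid |f|_{p,n} \leq 1\}$ form a basis of $0$-neighbourhoods in $C^\infty(\T^d;E)$.

\begin{proposition}\label{periodic}
If $E$ is a quasinormable lcHs with $(cc)$, then $C^\infty(\T^d;E)$ is quasinormable.
\end{proposition}
\begin{proof}
Fix $p \in \csn(E)$ and $n \in \N$. By assumption, there is $q \in \csn(E)$, $q \geq p$, such that for every $\varepsilon > 0$ some bounded set $A \subset E$ satisfies
\begin{equation}\label{split}
U_q \subset \varepsilon^{n+1} U_p + A.
\end{equation}
The set $B := \sum_{\langle k \rangle \leq 1/\varepsilon} w_k A$ is a finite sum of bounded subsets of $C^\infty(\T^d;E)$, hence bounded. Let $|f|_{q,n+1} \leq 1$. All $\widehat{f}(k)$ lie in $U_q$, so there are $a_k \in A$ with $p(\widehat{f}(k) - a_k) \leq \varepsilon^{n+1}$. For $g := \sum_{\langle k \rangle \leq 1/\varepsilon} w_k a_k \in B$ we get
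$$
\langle k \rangle^n p\big(\widehat{f}(k) - \widehat{g}(k)\big) \leq
\begin{cases}
\langle k \rangle^n \varepsilon^{n+1} & \text{if } \langle k \rangle \leq 1/\varepsilon, \\
\langle k \rangle^{-1} & \text{if } \langle k \rangle > 1/\varepsilon.
\end{cases}
$$
Thus $|f-g|_{p,n} \leq \varepsilon$.
\end{proof}

The main theorem of \cite{Debrouwere} now follows.

\begin{theorem}\label{main}
Let $(T_x)_{x \in \R^d}$ be a locally equicontinuous $C_0$-group on a lcHs $E$ with $(cc)$. If $E$ is quasinormable, then so is $E^\infty$.
\end{theorem}
\begin{proof}
Take $J$ and $R$ from Proposition \ref{retract} and let $U$ be a $0$-neighbourhood in $E^\infty$. Proposition \ref{periodic} provides a $0$-neighbourhood $V$ in $C^\infty(\T^d;E)$ and, for every $\varepsilon > 0$, a bounded set $B$ with $V \subset \varepsilon R^{-1}(U) + B$. Since $RJ = \operatorname{id}$,
$$
J^{-1}(V) \subset R(V) \subset \varepsilon U + R(B).
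$$
Here $J^{-1}(V)$ is a $0$-neighbourhood in $E^\infty$ independent of $\varepsilon$, and $R(B)$ is bounded.
\end{proof}

A Fr\'echet space has the property $(\Omega)$ \cite{M-V} if, with $U,V,W$ ranging over its $0$-neighbourhoods,
$$
\forall U \, \exists V \, \forall W \, \exists C,s > 0 \, \forall \varepsilon > 0 \, : \, V \subset \varepsilon U + C\varepsilon^{-s} W.
$$
Fr\'echet spaces have $(cc)$, and $C_0$-groups on them are locally equicontinuous by the Banach--Steinhaus theorem. We can thus recover \cite[Thm.\ 4.2]{Debrouwere} as well.

\begin{theorem}\label{omega}
Let $(T_x)_{x \in \R^d}$ be a $C_0$-group on a Fr\'echet space $E$. If $E$ has $(\Omega)$, then so does $E^\infty$.
\end{theorem}
\begin{proof}
Fix $p$ and $n$. By $(\Omega)$, there is $q \geq p$ such that every $r \in \csn(E)$ admits $C,s > 0$ for which \eqref{split} holds, for all $\varepsilon > 0$, with $A = C\varepsilon^{-(n+1)s} U_r$. If $|f|_{q,n+1} \leq 1$, the function $g$ from the proof of Proposition \ref{periodic} then satisfies
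$$
|f-g|_{p,n} \leq \varepsilon, \qquad |g|_{r,m} \leq C \varepsilon^{-m-(n+1)s} \quad \text{for all } m \in \N.
$$
So $C^\infty(\T^d;E)$ has $(\Omega)$. The maps $J$ and $R$ transfer this property to $E^\infty$ as in the proof of Theorem \ref{main}.
\end{proof}

\section{The spaces of type $\mathcal{D}_E$}\label{sect-TIB}
Following \cite[Def.\ 5.1]{Debrouwere}, we call a complex Banach space $E$ a translation-invariant Banach space of distributions (TIBD) if $\mathcal{D}(\R^d) \subset E \subset \mathcal{D}'(\R^d)$ with continuous dense inclusions and $E$ is stable under the translations $T_xe = e(\,\cdot + x)$. The space $\mathcal{D}_E$ consists of those $e \in E$ whose distributional derivatives all lie in $E$, and it carries the seminorms $\|\partial^\alpha e\|_E$.

We first recall why the translations form a $C_0$-group on $E$ with $E^\infty = \mathcal{D}_E$ (cf.\ \cite[Prop.\ 5.2 and Lemma 5.7]{Debrouwere}). Each $T_x$ is bounded by the closed graph theorem. The function $x \mapsto \|T_x\|$ is the supremum of the continuous functions $x \mapsto \|T_x\psi\|_E$, where $\psi \in \mathcal{D}(\R^d)$ and $\|\psi\|_E \leq 1$. By Baire's theorem it is bounded on some ball and hence, by the group law, on every compact set. Strong continuity now follows from the density of $\mathcal{D}(\R^d)$. If $e \in E^\infty$, then $e^{(\alpha)} = \partial^\alpha e$, because limits in $E$ are limits in $\mathcal{D}'(\R^d)$. Conversely, let $e \in \mathcal{D}_E$ and let $v_j$ be the $j$th unit vector. The identity $T_{hv_j}e - e = \int_0^h T_{tv_j} \partial_j e \dt$ holds in $\mathcal{D}'(\R^d)$, hence in $E$. It gives $\partial_j \gamma_e = \gamma_{\partial_j e}$ and, by iteration, $e \in E^\infty$.

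Banach spaces are quasinormable and have $(\Omega)$, so Theorems \ref{main} and \ref{omega} show that $\mathcal{D}_E$ has both properties, as in \cite[Thm.\ 5.6]{Debrouwere}. We conclude by answering the question from \cite[Remark 6]{D-Pi-V} and \cite[Problem 5.8]{Debrouwere}. The argument is in the spirit of Lax's work on symmetrizable operators \cite{Lax}.

\begin{theorem}
For no TIBD $E$ is $\mathcal{D}_E$ a Montel space.
\end{theorem}
\begin{proof}
Fix a real even $\varphi \in \mathcal{D}(\R^d)$ with $\int \varphi = 2$. Its Fourier transform $m(\xi) = \int \varphi(x) \exp(-2\pi i x \cdot \xi) \dx$ is real and continuous, equals $2$ at the origin and vanishes at infinity. In particular, $m$ takes every value in $(1,2)$. By Lemma \ref{average},
$$
Se := \int_{\R^d} \varphi(x) T_{-x}e \dx = \varphi \ast e
$$
defines a continuous map from $E$ to $\mathcal{D}_E$.

Suppose that $\mathcal{D}_E$ is Montel. Then $S$ is a compact operator on $E$. By the Riesz theory of such operators \cite[Ch.\ VII]{Conway}, $E = N \oplus M$ with closed $S$-invariant subspaces such that $\dim N < \infty$ and $S|_M$ has spectral radius less than $1$. Choose a non-zero polynomial $P$ with $P(S)|_N = 0$. The test function $u := P(S)\varphi$ lies in $M$, so $S^n u \to 0$ in $E$ and thus in $\mathcal{D}'(\R^d)$. However, Plancherel's theorem gives
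$$
\langle S^{2n}u, \overline{u} \rangle = \int_{\R^d} m^{2n+2} |P(m)|^2 \dxi \geq \int_{\{m > 1\}} |P(m)|^2 \dxi, \qquad n \in \N.
$$
The last integral is positive because $P$ has only finitely many zeros, a contradiction.
\end{proof}

\end{document}
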